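# Realizing arbitrary Heisenberg models with static planar arrays of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which spin models can be realized by Rydberg atoms whose van der Waals interaction is tuned to the Heisenberg point. Each atom carries spin 1/2, and all couplings have one sign and decay as $1/R^6$. We prove that the positions of the atoms in a plane nevertheless suffice to realize every Heisenberg model, with any spin lengths, any interaction graph, and couplings of either sign. The target forms the low-energy sector of the array to any prescribed accuracy, with all long-range tails included and without driving or local light shifts. The number of atoms and the loss of energy scale are polynomial. It follows that these arrays are universal Hamiltonian simulators and that estimating their ground-state energy is QMA-hard.

*Introduction.* The physics of a Heisenberg magnet depends on the spin length, the graph of bonds, and the signs of the exchange couplings [1]. A quantum simulator should ideally control all three. Ultracold atoms in optical lattices provide nearest-neighbor exchange [2], and Rydberg atoms in optical tweezers add a free choice of geometry [3].

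In Rydberg arrays, isotropic exchange has been produced by Floquet engineering [4,5]. Site-dependent pulse sequences have been proposed for more general couplings [6,7], and gate sequences for higher spins [8]. Time-independent schemes cover particular models, such as an anisotropic spin-1 chain [9] and the Kitaev-Heisenberg model [10]. Kunimi and Tomita showed that a static magnetic field can make the van der Waals interaction between two Rydberg $S$ states isotropic in spin space, first for alkali atoms [11] and then for two-electron atoms [12]. At this Heisenberg point they proposed a zigzag array for the $J_1$-$J_2$ chain and a ladder for the spin-1 chain [11].

Both proposals inherit restrictions from the $1/R^6$ law. All couplings have the same sign, and the tails leave an error that cannot be tuned away. The zigzag array has $J_3/J_1\simeq0.02$ at the Majumdar-Ghosh point, and the spin-1 chain has a second-neighbor coupling of at least $1/64$ of the first. Moreover, for antiferromagnetic exchange the spin-1 sector is an excited manifold of the ladder.

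Heisenberg interactions are known to be universal when each coupling can be chosen separately [13–15]. The mediator gadgets used in such proofs do not carry over to couplings fixed by distance. For example, a mediating pair of size $\ell$ between two spins at distance $R\gg\ell$ induces a coupling smaller than their direct interaction by a factor of order $(\ell/R)^8$. With van der Waals couplings, hardness has been established for the classical Rydberg Ising model [16].

In this Letter, we remove the restrictions on the spin length, the graph, the signs, and the accuracy. We build on the known use of clusters as composite spins [17,18], on ferrimagnetic ground multiplets [19], and on the observation that a negative spin density can reverse an effective exchange [20]. Our main new steps are to generate ferromagnetic bonds much stronger than the direct interaction, and to use these bonds to make concentric rings whose mutual couplings are independently adjustable.

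*Methods.* We place atoms at a finite set $X$ of points $\boldsymbol x_a$ in the plane perpendicular to the magnetic field. The field is tuned so that the anisotropy parameter is $\delta=1$. Summing the two-atom Hamiltonian of Ref. [11] over all pairs gives, up to a constant,

$$
H_{\rm Ryd}(X)=\sum_{a<b}\frac{\boldsymbol S_a\cdot\boldsymbol S_b+\kappa(S_a^z+S_b^z)}{|\boldsymbol x_a-\boldsymbol x_b|^6}-\omega\sum_aS_a^z .\tag{1}
$$

Lengths are measured in units of a distance $R_0$ in the van der Waals regime, and energies in units of $2hC_6/R_0^6$. The constant $\kappa=(C_6^{\uparrow\uparrow}-C_6^{\downarrow\downarrow})/4C_6$ is fixed by the atomic states. The total $S^z$ is conserved, so $\omega$ only specifies the rotating frame. We take $C_6>0$, as for $^{87}$Rb with $n=65$ and $m_J=-1/2$ at $182.3$ G [11]. For $C_6<0$, our statements apply to the top of the spectrum. We write $H(X)$ for Eq. (1) with $\kappa=\omega=0$.

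The target is a general Heisenberg model of $N\ge2$ spins,

$$
H_K=\sum_{i<j}K_{ij}\,\boldsymbol\tau_i\cdot\boldsymbol\tau_j,\qquad |K_{ij}|\le1,\tag{2}
$$

where $\boldsymbol\tau_i$ has spin $s_i$ with $1/2\le s_i\le s$.

We use a variant of the standard definition of simulation [14,21]. Let $W$ be an isometry, called the encoding. We say that $H'$ *$\epsilon$-simulates* $H$ if there are a number $E$, an isometry $\widetilde W$, and a Hermitian operator $D$ on the orthogonal complement of the range of $\widetilde W$, such that

$$
\|\widetilde W-W\|\le\epsilon,\qquad
\big\|H'-E-(\widetilde WH\widetilde W^\dagger\oplus D)\big\|\le\epsilon,\qquad
D\ge e_{\max}(H)+1/\epsilon .\tag{3}
$$

Here $e_{\max}$ is the largest eigenvalue. The lowest levels of $H'-E$ then reproduce the entire spectrum of $H$ within $\epsilon$, and all other levels lie at least $1/\epsilon-2\epsilon$ higher. Duhamel's formula also gives

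$$
\|e^{-i(H'-E)t}W-We^{-iHt}\|\le\epsilon(2+|t|).\tag{4}
$$

*Results.* Our main result is the following.

**Theorem.** *Fix any real $\kappa$. For every target (2) and every $0<\epsilon\le1$, there are a planar array $X$ with all distances at least 1, a frame frequency $\omega$, and a scale $\lambda>0$ such that $H_{\rm Ryd}(X)/\lambda$ $\epsilon$-simulates $H_K$. The number of atoms, the diameter of $X$, $1/\lambda$, and the time needed to compute $X$ are polynomial in $N$, $s$, and $1/\epsilon$. The encoding is a product $W=\bigotimes_iW_i$ over disjoint groups of atoms. For $\kappa=0$ one can take $\omega=0$.*

The target spins are directly observable. Apart from the spectator atoms introduced below, the total spin $\boldsymbol T_i$ of group $i$ satisfies $\boldsymbol T_iW=W\boldsymbol\tau_i$. Thus $\tau_i^z$ is measured by counting the atoms of that group in the upper Rydberg state. We describe the construction in five steps, and prove all estimates in the Supplemental Material.

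(i) *Large spins.* Place one atom at the center of an equilateral triangle of three others, at unit distance from each. If $\boldsymbol L$ is the total spin of the outer atoms, then

$$
H_{\rm star}=\boldsymbol S_0\cdot\boldsymbol L+\boldsymbol L^2/54+\text{const}.\tag{5}
$$

The ground state is a triplet with gap $4/9$. Well-separated stars therefore realize a spin-1 antiferromagnet as their lowest manifold, with four atoms per site. Stars built from smaller stars give every spin length. A more economical construction in Sec. S2 reaches spin $S$ at a cost polynomial in $S$.

(ii) *Ferromagnetic bonds.* Two spins $\boldsymbol A$ and $\boldsymbol B$ of lengths $\sigma+s_0$ and $\sigma$, coupled by $\boldsymbol A\cdot\boldsymbol B$, have a ground multiplet of spin $s_0$ and a gap $s_0+1$. Let $\boldsymbol\tau$ be the spin of this multiplet. The projection theorem gives

$$
\boldsymbol A\to(1+w)\boldsymbol\tau,\qquad \boldsymbol B\to-w\boldsymbol\tau,\qquad w=\frac{\sigma}{s_0+1}.\tag{6}
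$$

Take $s_0=1/2$, and put $\boldsymbol A$ at $\boldsymbol x$ and $\boldsymbol B$ at $\boldsymbol x-\boldsymbol\ell$. We call this pair a *spin dipole*, because its spin density has the first moment $\boldsymbol p=w\boldsymbol\ell$. For large $\sigma$, this moment can be far longer than the pair itself. As $\boldsymbol\ell\to0$ at fixed $\boldsymbol p$, the exchange between two spin dipoles becomes

$$
J_{ab}=(1+\boldsymbol p_a\cdot\nabla_a)(1+\boldsymbol p_b\cdot\nabla_b)\,|\boldsymbol x_a-\boldsymbol x_b|^{-6}.\tag{7}
$$

For equal moments along the line joining them, $J=r^{-6}-42p^2r^{-8}$. This is strongly ferromagnetic when $r\ll p$.

(iii) *Arbitrary couplings.* We put equally spaced spin dipoles on $M$ concentric circles of radii $R_i=1+i/M^3$. The moments are tangential, with length $R_if_i(\varphi)$ at the angle $\varphi$, where

$$
f_i(\varphi)=f_0-\sum_{j\ne i}\frac{\alpha_{ij}}{k_{ij}}\sin k_{ij}\varphi .\tag{8}
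$$

Each unordered pair of rings receives its own positive integer $k_{ij}=k_{ji}$. This resembles the use of several modes to program trapped-ion couplings [22], but here the modulation is spatial and static.

For large $f_0$, each ring is a ferromagnet and acts as one large spin. Seen from another ring, its spin density is $1-f_i'(\varphi)$. Let $g_{ij}(k)$ be the angular Fourier coefficients of the $1/R^6$ interaction between circles $i$ and $j$. These two rings share only the harmonics $0$ and $k_{ij}$, so their coupling is

$$
K^{\rm ring}_{ij}=g_{ij}(0)+\tfrac12\,\alpha_{ij}\alpha_{ji}\,g_{ij}(k_{ij}).\tag{9}
$$

Every coupling can therefore be set independently, with either sign. In particular, unwanted couplings can be canceled.

(iv) *Prescribed spin lengths.* We represent $\boldsymbol\tau_i$ by two rings whose spins differ by $s_i$, and couple them antiferromagnetically. Weaker couplings between different pairs then give $H_K$ through Eq. (6).

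(v) *Longitudinal fields.* The $\kappa$ term in Eq. (1) produces a site-dependent field. Reference [11] neglects this nonuniformity or compensates it by light shifts, but it can also be removed geometrically. For $|\kappa|<1$, a very tight pair of atoms forms a singlet. It exerts no exchange on other atoms, yet it produces a field $2\kappa/r^6$. One such spectator pair near each atom makes the total field uniform. For $|\kappa|\ge1$, a polarized triangle serves the same purpose.

As an application, the $J_1$-$J_2$ chain can be realized for every ratio and sign of its couplings, and the nearest-neighbor spin-$S$ chain for every $S$. In both cases the error is arbitrarily small and the target is the low-energy sector. The same holds for three-dimensional lattices and for all-to-all random exchange, although the atoms remain in a plane.

As a second application, we combine the theorem with two published results. Spin-1/2 Heisenberg models with freely chosen real couplings simulate every local Hamiltonian, with polynomial overhead for finite-range models in one and two dimensions [14]. Planar arrays at a Heisenberg point are therefore universal as well. This covers, for example, biquadratic and anisotropic interactions. Further, estimating the ground-state energy of Eq. (2) for $s_i=1/2$ to inverse-polynomial accuracy is QMA-hard [13]. We show in Sec. S6 that the same is true of $H(X)$, whose only input is a set of points in the plane.

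Finally, we discuss the range of validity. The theorem concerns the spin Hamiltonian (1) and takes the Heisenberg point from Ref. [11]. A perturbation of norm at most $\lambda\epsilon$ at most doubles the error, so inverse-polynomial accuracy in the positions and in $\delta$ is sufficient. Atomic decay, motion, and state preparation are not treated. The polynomials have high degree, and the general construction requires coherence times far beyond present experiments.

The first two steps, however, already operate in small clusters. The spin-1 star has four atoms. A spin dipole with $\sigma=1/2$ has five, and two such dipoles at distance $3\ell$ have a projected coupling $-4.5\times10^{-3}\ell^{-6}$ when the stars are treated as points [Eq. (S3)].

*Summary.* We have shown that, at a Heisenberg point, the positions of Rydberg atoms in a plane can encode any Heisenberg model at polynomial cost. The single sign of the interaction, its long-range tail, and the accompanying longitudinal fields impose no limit in principle on the models that can be realized or on their accuracy.

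Two questions remain open. One is whether lattice models can be reached with a number of atoms per site that does not grow with $N$, if only local observables are required to be accurate. The other is how much of the construction can be retained in numerically optimized clusters of a few atoms.

*Data availability.* All results are analytical, and no data were generated.

---

# Supplemental Material

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They are absolute, except in Sec. S5, where they depend on $\kappa$. We write $G(r)=r^{-6}$. Dilating an array by a factor $\Lambda$ multiplies $H(X)$ by $\Lambda^{-6}$, so we allow small distances and rescale at the end.

## S1. Perturbation theory

We use three properties of the definition (3).

(a) *Composition.* Suppose that $H''$ $\epsilon'$-simulates $H'$, that $H'$ $\epsilon$-simulates $H$, and that $\epsilon+\epsilon'\le1$. Then $H''$ $(\epsilon+\epsilon')$-simulates $H$ with the composed encoding. To see this, substitute one instance of Eq. (3) into the other and use $e_{\max}(H')\ge E+e_{\max}(H)-\epsilon$. The two complementary blocks exceed $e_{\max}(H)$ by at least $1/\epsilon$ and $1/\epsilon'-\epsilon$. Both numbers are at least $1/(\epsilon+\epsilon')$. A bound $\|H'-H\|\le\epsilon$ is a special case of $\epsilon$-simulation.

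(b) *Rescaling.* If $H'$ $(\eta\epsilon)$-simulates $H$ and $0<\eta\le1$, then $H'/\eta$ $\epsilon$-simulates $H/\eta$.

(c) *Ground multiplets.* In Secs. S2–S4, all Hamiltonians and encodings commute with global spin rotations, and so do the operators $\widetilde W$ and $D$ constructed below. Suppose that the ground space of $H$ is one spin-$S$ multiplet with gap $\gamma>2\epsilon$. Weyl's inequality in each total-spin sector then gives the same property for $H'$, with gap at least $\gamma-2\epsilon$.

The next lemma is a form of standard first-order perturbation theory [21].

**Lemma 1.** Let $W$ be an isometry onto the ground space of $H_0$, and let the gap of $H_0$ be at least $\Delta$. Suppose that $\|V\|\le v$ and $\|VW\|\le u$, with $u\ge1$. If $0<\epsilon\le1$ and

$$
\Delta\ge2v+3u^2/\epsilon,\tag{S1}
$$

then $H_0+V$ $\epsilon$-simulates $W^\dagger VW$, with $E$ equal to the ground energy of $H_0$.

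*Proof.* Set this energy to zero, and put $H=H_0+V$, $P=WW^\dagger$, and $Q=1-P$. By Weyl's inequality, $H$ has $\operatorname{rank}P$ eigenvalues in $[-v,v]$, and all others are at least $\Delta-v\ge v+1/\epsilon$. Let $\widetilde P$ be the spectral projector of the first group. The operator $Y=Q\widetilde P$ satisfies

$$
(QHQ)Y=YH\widetilde P-QVP\widetilde P .
$$

Hence $\|Y\|\le\vartheta:=u/(\Delta-2v)\le\epsilon/(3u)$. The two projectors have equal rank, so also $\|(1-\widetilde P)P\|\le\vartheta$, and $Z=W^\dagger\widetilde PW\ge1-\vartheta^2$.

The isometry $\widetilde W=\widetilde PWZ^{-1/2}$ therefore obeys $\|\widetilde W-W\|\le2\vartheta$. Put $\widetilde H=\widetilde W^\dagger H\widetilde W$. Multiplying $H\widetilde W=\widetilde W\widetilde H$ by $W^\dagger$ gives $\widetilde H=Z^{-1/2}W^\dagger V\widetilde W$. Thus

$$
\|\widetilde H-W^\dagger VW\|\le u(\vartheta^2+2\vartheta)\le\epsilon .
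$$

Take for $D$ the restriction of $H$ to the range of $1-\widetilde P$. ∎

We also need a gap bound for ferromagnets. It follows from the path-comparison method of Ref. [23].

**Lemma 2.** Consider $m\ge2$ spins 1/2 with Hamiltonian $\sum_{a<b}J_{ab}\boldsymbol S_a\cdot\boldsymbol S_b$. Suppose that $J_{a,a+1}\le-J<0$ and $J_{ab}\le J|a-b|^{-6}$. Then the ground space is the spin-$m/2$ multiplet, and the gap is at least $J/(6m^2)$.

*Proof.* Let $\Pi_{ab}=1/4-\boldsymbol S_a\cdot\boldsymbol S_b$ be the singlet projector, so that $1-2\Pi_{ab}$ exchanges $a$ and $b$. For $b=a+r$, this exchange is a product of the $r$ intervening adjacent exchanges, each used at most twice. Telescoping gives $\|\Pi_{ab}\psi\|\le2\sum_{k=a}^{b-1}\|\Pi_{k,k+1}\psi\|$. Each bond lies in at most $r$ intervals of length $r$, so the Cauchy-Schwarz inequality yields

$$
\sum_a\Pi_{a,a+r}\le4r^2\mathcal F,\qquad\mathcal F=\sum_k\Pi_{k,k+1}.
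$$

Up to a constant, the Hamiltonian is

$$
-\sum_{a<b}J_{ab}\Pi_{ab}\ge J\Big(1-4\sum_{r\ge2}r^{-4}\Big)\mathcal F\ge\frac J2\,\mathcal F,
$$

and it vanishes on the spin-$m/2$ multiplet. Let $\boldsymbol T$ be the total spin. On the complement of that multiplet,

$$
\frac{4m^3}{3}\mathcal F\ge\sum_{a<b}\Pi_{ab}=\frac12\Big[\frac m2\Big(\frac m2+1\Big)-\boldsymbol T^2\Big]\ge\frac m2 .
$$

The gap is therefore at least $3J/(16m^2)$. ∎

## S2. Clusters with large spin

A *spin-$S$ cluster* is an array of diameter at most 1 for which the ground space of $H(X)$ is one spin-$S$ multiplet, with gap at least 1. The conditions on the diameter and the gap can always be met by shrinking the array. A single atom counts as a spin-1/2 cluster.

**Lemma 3.** Take points $\boldsymbol y_a$ with mutual distances at least $d$, where $d\le1$, and spin-$S_a$ clusters with $\nu$ atoms in total. Shrink each cluster by the factor $\beta=c\,\epsilon d^7/\nu^2$, and translate it so that one atom is at $\boldsymbol y_a$. The resulting $H(X)$ $\epsilon$-simulates spins $S_a$ at the points $\boldsymbol y_a$ with exchange $|\boldsymbol y_a-\boldsymbol y_b|^{-6}$.

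*Proof.* Let $H_0$ contain the couplings within clusters. Then $\Delta\ge\beta^{-6}$ and $\|V\|\le C\nu^2d^{-6}$, so Eq. (S1) holds with $u=v$ and accuracy $\epsilon/2$. Replacing each atom position in $V$ by the corresponding $\boldsymbol y_a$ changes $V$ by at most $C\nu^2\beta d^{-7}\le\epsilon/2$. After this replacement, $V$ contains only the total spins of the clusters, and its projection is the stated Hamiltonian. ∎

**Lemma 4.** There are constants $c_1$ and $c_2$ such that, for every integer $m\ge1$, some spin-$m/2$ cluster has at most $m^{c_1}$ atoms and all distances at least $m^{-c_2}$.

*Proof.* We first show that a cluster exists for every $S\ge1$, by induction. In the star of Eq. (5), take the central spin to be $S_0=S-1/2$ and the outer spins to be $S_0$, $S_0$, and $1/2$. At fixed $L$, the energy is at least

$$
e(L)=-S_0(L+1)+L(L+1)/54 .
$$

For $L\ge S_0$, this value is attained at total spin $L-S_0$. We have $e(L)-e(L-1)=L/27-S_0<0$ up to the maximal value $L=2S_0+1/2$, which occurs once. The ground space is thus one multiplet of spin $S$. Lemma 3 and property (c) turn this star into a cluster.

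We now bound the cost for $m$ larger than an absolute constant $m_0$. Put $\sigma=\lceil m^{3/4}\rceil$, $w=2\sigma/3$, and $\ell=1/w$. For $a=1,\dots,m$, place a spin $\boldsymbol A_a$ of length $\sigma+1/2$ at the point $a$ of a line, and a spin $\boldsymbol B_a$ of length $\sigma$ at $a-\ell$. Let $H_0$ contain the couplings within these pairs. Its gap is $\frac32\ell^{-6}\ge cm^{9/2}$.

Write $\boldsymbol T_a=\boldsymbol A_a+\boldsymbol B_a$, $r=b-a>0$, and $G_\pm=G(r\pm\ell)-G(r)$. The interaction between two pairs is

$$
V_{ab}=G(r)\,\boldsymbol T_a\cdot\boldsymbol T_b+G_-\,\boldsymbol T_a\cdot\boldsymbol B_b+G_+\,\boldsymbol B_a\cdot\boldsymbol T_b-(G_++G_-)\,\boldsymbol B_a\cdot\boldsymbol B_b .\tag{S2}
$$

Here $|G_\pm|\le C\ell r^{-7}$, $|G_++G_-|\le C\ell^2r^{-8}$, and $\ell\sigma=3/2$. On the ground space of $H_0$, each $\boldsymbol T_a$ has spin 1/2. We may therefore take $u=Cm$ and $v=Cm\sigma^2$ in Lemma 1. For $\epsilon=m^{-2}$, the right side of Eq. (S1) is at most $Cm^4$, so the lemma applies when $m>m_0$.

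By Eq. (6), the projected coupling is

$$
J(r)=G(r)-w(1+w)\big[G(r+\ell)+G(r-\ell)-2G(r)\big].\tag{S3}
$$

Since $G''$ is convex, the bracket is at least $\ell^2G''(r)=42\ell^2r^{-8}$. Hence $J(1)\le-41$ and $J(r)\le r^{-6}$. Lemma 2 gives a spin-$m/2$ ground multiplet with gap at least $6m^{-2}$.

Next, apply Lemma 3 with $\epsilon=m^{-2}$ and $d=\ell\ge1/m$, and shrink the resulting array by $1/(2m)$. By (a) and (c), this is a spin-$m/2$ cluster.

For $m>m_0$ we have $2\sigma+1\le m^{4/5}$. By induction, the number of atoms is at most $2m\cdot m^{4c_1/5}\le m^{c_1}$, provided that $c_1\ge10$. All distances are at least

$$
\frac{\beta}{2m}\,m^{-4c_2/5}\ge m^{-11-2c_1-4c_2/5}\ge m^{-c_2},
$$

provided that $c_2\ge5(11+2c_1)$. The threshold $m_0$ does not depend on $c_1$ or $c_2$. We choose these constants large enough to cover the finitely many stars with $m\le m_0$ as well. ∎

## S3. Spin dipoles

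**Lemma 5.** Take $m$ points $\boldsymbol x_a$ with mutual distances at least $d$, where $d\le1$, and vectors $\boldsymbol p_a$ with $1\le|\boldsymbol p_a|\le p$. The spin-1/2 Hamiltonian with the couplings (7) is $\epsilon$-simulated by some $H(X)$. The number of atoms and the inverse minimum distance are polynomial in $m$, $p$, $1/d$, and $1/\epsilon$.

*Proof.* Put $\sigma=\lceil Cm^2p^3d^{-9}/\epsilon\rceil$, $w=2\sigma/3$, and $\boldsymbol\ell_a=\boldsymbol p_a/w$, so that $|\boldsymbol\ell_a|\le d/4$. Place spins $\sigma+1/2$ and $\sigma$ at $\boldsymbol x_a$ and $\boldsymbol x_a-\boldsymbol\ell_a$, respectively.

The couplings within pairs have gap $\Delta\ge c(\sigma/p)^6$. The remaining couplings have norm at most $v=Cm^2\sigma^2d^{-6}$. With $u=v$ and accuracy $\epsilon/3$, condition (S1) follows from $\sigma^2\ge Cm^4p^6d^{-12}/\epsilon$. Our choice of $\sigma$ satisfies this.

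By Eq. (6), projection onto the ground doublet of pair $a$ replaces a function $\phi$ of its position by

$$
(1+w)\phi(\boldsymbol x_a)-w\phi(\boldsymbol x_a-\boldsymbol\ell_a)=\phi(\boldsymbol x_a)+\int_0^1\boldsymbol p_a\cdot\nabla\phi(\boldsymbol x_a-t\boldsymbol\ell_a)\,dt .
$$

Apply this identity to both arguments of $|\boldsymbol x-\boldsymbol y|^{-6}$. The result differs from Eq. (7) by at most $Cp^3d^{-9}/\sigma$. Summed over pairs, this error is at most $\epsilon/3$.

Finally, Lemmas 3 and 4 replace the spins $\sigma$ and $\sigma+1/2$ by clusters, with accuracy $\epsilon/3$ and at polynomial cost. ∎

## S4. Details of the ring construction

**Lemma 6.** Let $M\ge2$, and let real couplings $K'_{ij}$ with $|K'_{ij}|\le1$ be given. Let $n\ge M^C/\sqrt\epsilon$, and take integers $n_i\in[n,2n]$. Then $M$ rings with $n_i$ spin dipoles each, coupled by Eq. (7), can $\epsilon$-simulate $\sum_{i<j}K'_{ij}\boldsymbol T_i\cdot\boldsymbol T_j$, where $\boldsymbol T_i$ has spin $n_i/2$. The moments have lengths between 1 and $M^C$, and all distances are at least $\min(M^{-3},2/n)$.

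*Proof.* We use the radii $R_i=1+i/M^3\le5/4$, and label the pairs of rings by $k_{ij}\in\{1,\dots,M(M-1)/2\}$.

First, we choose the moments. For $i<j$, put $\xi=R_i/R_j$. The expansion $(1-z)^{-3}=\sum_l\binom{l+2}2z^l$ gives

$$
|R_j-R_ie^{i\theta}|^{-6}=\sum_{k\in\mathbb Z}g_{ij}(|k|)e^{ik\theta},\qquad
g_{ij}(k)=R_j^{-6}\sum_{l\ge0}\binom{l+2}2\binom{l+k+2}2\xi^{2l+k}.\tag{S4}
$$

Since $\xi\ge e^{-1/M^2}$, we have $g_{ij}(k_{ij})\ge(4/5)^6e^{-1/2}>1/7$. Also, $g_{ij}(0)\le|R_i-R_j|^{-6}\le M^{18}$. For $i<j$, choose

$$
\alpha_{ij}=1,\qquad\alpha_{ji}=\frac{2\,[K'_{ij}-g_{ij}(0)]}{g_{ij}(k_{ij})}.\tag{S5}
$$

Then $\sum_j|\alpha_{ij}|\le F:=28M^{19}$ for every $i$. With $f_0=5F$ in Eq. (8), we obtain $4F\le f_i\le6F$ and $|f_i'|\le F$. On ring $i$, the operator $\boldsymbol p\cdot\nabla$ equals $f_i(\varphi)\partial_\varphi$.

Second, we bound the gap of a ring. Take two of its sites with angle difference $\theta=\varphi-\varphi'$, where $0<|\theta|\le\pi$, and put $U(\theta)=[2R_i\sin(\theta/2)]^{-6}$. Equation (7) becomes

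$$
J=U+[f_i(\varphi)-f_i(\varphi')]\,U'-f_i(\varphi)f_i(\varphi')\,U''.
$$

We have $U'=-3\cot(\theta/2)\,U$, $U''\ge\frac32\csc^2(\theta/2)\,U$, and $|\theta\cot(\theta/2)|\le2$. Hence

$$
J\le U\big[1+6F-24F^2\csc^2(\theta/2)\big]\le-U\csc^2(\theta/2).
$$

All couplings within a ring are negative, and neighboring sites have $J\le-cn^8$. By Lemma 2, ring $i$ has a spin-$n_i/2$ ground multiplet with gap $\Delta\ge cn^6$.

Third, we treat the couplings between rings as the perturbation $V$. They are the values, at the sites, of the smooth periodic function

$$
J_{ij}(\varphi,\varphi')=(1+f_i\partial_\varphi)(1+f_j\partial_{\varphi'})\,|R_j-R_ie^{i(\varphi-\varphi')}|^{-6}.
$$

The rings are at least $M^{-3}$ apart. This function and its derivatives up to fourth order are therefore bounded by a polynomial $\Gamma(M)\ge1$, independently of $n$ and $K'$. Thus $\|V\|\le4M^2n^2\Gamma$. Because $\Delta\ge cn^6$, Lemma 1 applies with accuracy $\epsilon/2$ once $n\ge CM^2\Gamma/\sqrt\epsilon$.

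By permutation symmetry, every spin of ring $i$ projects to $\boldsymbol T_i/n_i$. The coefficient of $\boldsymbol T_i\cdot\boldsymbol T_j$ in $W^\dagger VW$ is therefore the average of $J_{ij}$ over the sites of the two rings. An average over $n_i$ equally spaced points retains only the Fourier modes divisible by $n_i$. It consequently differs from the angular integral by at most $C\Gamma n^{-4}$. Integration by parts gives

$$
\iint\frac{d\varphi\,d\varphi'}{(2\pi)^2}\,J_{ij}
=\iint\frac{d\varphi\,d\varphi'}{(2\pi)^2}\,\frac{[1-f_i'(\varphi)]\,[1-f_j'(\varphi')]}{|R_j-R_ie^{i(\varphi-\varphi')}|^{6}}
=g_{ij}(0)+\tfrac12\alpha_{ij}\alpha_{ji}\,g_{ij}(k_{ij})=K'_{ij}.
$$

Since $\|\boldsymbol T_i\cdot\boldsymbol T_j\|\le2n^2$, the remaining operator error is at most $CM^2\Gamma n^{-2}\le\epsilon/2$. ∎

## S5. Spectator atoms

**Lemma 7.** Let $X$ have $\nu$ atoms and distances at least $d$, where $d\le1$. There are an array $X'\supset X$ with at most $4\nu$ atoms and a value of $\omega$ such that $H_{\rm Ryd}(X')$ $\epsilon$-simulates $H(X)$. The inverse minimum distance of $X'$ is polynomial in $\nu$, $1/d$, and $1/\epsilon$.

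*Proof.* For $\kappa=0$, take $X'=X$ and $\omega=0$. Otherwise, define a spectator of size $\beta$ and total spin $\boldsymbol T$ as follows.

- For $0<|\kappa|<1$, use a pair. Its internal Hamiltonian is $\beta^{-6}(\boldsymbol T^2/2+\kappa T^z)$, up to a constant. The singlet is the unique ground state, with gap $(1-|\kappa|)\beta^{-6}$. Put $q=2\kappa$.
- For $|\kappa|\ge1$, use an equilateral triangle, with internal Hamiltonian $\beta^{-6}(\boldsymbol T^2/2+2\kappa T^z)$. The state with $T^z=-\frac32\operatorname{sgn}\kappa$ is the unique ground state, with gap $(2|\kappa|-\frac32)\beta^{-6}$. Put $q=3\kappa-\frac32\operatorname{sgn}\kappa$.

In both cases $q\ne0$ and the transverse spin expectation values vanish. After projection, a pointlike spectator acts on an atom at distance $r$ as $qr^{-6}S^z$, plus a constant.

Put $\Phi_a=\sum_{b\ne a}|\boldsymbol x_a-\boldsymbol x_b|^{-6}$ and $\rho=c\,\epsilon d^7/\nu^2$. Place one spectator at distance $\rho_a$ from each atom $a$, where

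$$
\rho_a^{-6}=\rho^{-6}-(1+\kappa/q)\Phi_a .\tag{S6}
$$

For small $c$, this gives $\rho\le\rho_a\le2\rho\le d/4$. Atom $a$ feels the other atoms, its own spectator, and the other spectators. The sum of these fields is

$$
\kappa\Phi_a+q\rho_a^{-6}+q\Phi_a+O(\nu\rho d^{-7})=q\rho^{-6}+O(\nu\rho d^{-7}).
$$

Choose $\omega=q\rho^{-6}$ and $\beta=c\,\epsilon\rho^7/\nu^2$. Let $H_0$ consist of the internal spectator Hamiltonians, and let $V$ contain all other terms of Eq. (1). Then $\Delta\ge c\beta^{-6}$ and $\|V\|\le C\nu^2\rho^{-6}$, so Lemma 1 applies with accuracy $\epsilon/2$. Up to a constant, $W^\dagger VW$ differs from $H(X)$ by at most $C\nu^2(\rho d^{-7}+\beta\rho^{-7})\le\epsilon/2$. ∎

## S6. Proof of the theorem and of QMA-hardness

Put $v=N^2(s+1)^2$ and $\eta=\epsilon/(14v^2)$. For an integer $n\ge2(s+1)$, take spins $\boldsymbol A_i$ and $\boldsymbol B_i$ of lengths $n/2+s_i$ and $n/2$. With $w_i=n/[2(s_i+1)]$, define

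$$
H_1=\sum_i\boldsymbol A_i\cdot\boldsymbol B_i+\eta\sum_{i<j}\frac{K_{ij}}{w_iw_j}\,\boldsymbol B_i\cdot\boldsymbol B_j .\tag{S7}
$$

In $H_1/\eta$, the first term has gap at least $1/\eta$. The second has norm at most $v$, because $\|\boldsymbol B_i\cdot\boldsymbol B_j\|\le n^2/2$. By Eq. (6), its projection is exactly $H_K$. Lemma 1 shows that $H_1/\eta$ $(\epsilon/4)$-simulates $H_K$.

All couplings in $H_1$ have magnitude at most 1, and $\eta$ does not depend on $n$. We can therefore choose a polynomially large $n$ and apply Lemma 6 with $M=2N$. We then apply Lemmas 5 and 7. In each of these three steps we use the accuracy $\eta\epsilon/4$. By (a) and (b), the resulting $H_{\rm Ryd}/\eta$ $\epsilon$-simulates $H_K$.

This array has bounded diameter, polynomially many atoms, and minimum distance $1/\Lambda$ with $\Lambda$ polynomial. Dilating it by $\Lambda$ and replacing $\omega$ by $\omega\Lambda^{-6}$ gives the theorem, with $\lambda=\eta\Lambda^{-6}$.

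Every encoding used is a product over pairs of rings, rings, spin dipoles, clusters, or spectators. Group $i$ consists of the atoms that descend from the rings $\boldsymbol A_i$ and $\boldsymbol B_i$. Each step before the addition of spectators preserves the total spin of this group, so $\boldsymbol T_iW=W\boldsymbol\tau_i$.

The coordinates are determined by explicit formulas, by the recursion of Lemma 4, and by finitely many fixed stars. The series (S4) reaches inverse-polynomial accuracy after polynomially many terms. Rounding the coordinates to a sufficiently fine inverse-polynomial grid changes $H_{\rm Ryd}/\lambda$ by at most $\epsilon$, which is absorbed by starting from $\epsilon/2$. Hence $X$ can be computed in polynomial time. ∎

Finally, consider estimating the ground-state energy of $H(X)$ to inverse-polynomial accuracy, for planar arrays with all distances at least 1. Take an instance $H_K$ of the QMA-complete spin-1/2 problem of Ref. [13], normalized as in Eq. (2). Apply the theorem with $\kappa=0$ and with $\epsilon$ equal to one eighth of the promise gap. The ground-state energy of $H(X)/\lambda$ then equals that of $H_K$ plus the offset $E$, within $\epsilon$.

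By Lemma 1, $E$ is a sum of unperturbed ground energies with known, polynomially bounded factors. Those of the ring pairs, rings, and spin dipoles are explicit. The only others belong to the two clusters of spins $\sigma$ and $\sigma+1/2$ in Lemma 5. After dilation, these clusters are themselves instances of the same estimation problem. Three energy estimates therefore decide the instance $H_K$, and the estimation problem is QMA-hard under polynomial-time Turing reductions. ∎
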